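# Asymptotic bigraph independence by symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilliers and Jekel proved that randomly rotated matrices acting on overlapping tensor factors, padded with rank-one projections, are almost surely asymptotically bigraph independent. Their proof uses Weingarten calculus, the geometry of the symmetric group, and concentration of measure. We give a short proof that uses none of these. The main step is to change one block row of one Haar unitary and compare two diagonal blocks of the resulting product.

## 1. The theorem

Let $S$ be a finite set of *sites* and $\mathcal V$ a set of *colours*. For $K\subseteq S$, identify $\mathcal M_K=M_N(\mathbb C)^{\otimes K}$ with $\mathcal M_K\otimes I\subseteq\mathcal M_S$, where $\mathcal M_\varnothing=\mathbb C$. The symbol $\operatorname{tr}$ always denotes the normalized trace. Fix a unit vector $\xi\in\mathbb C^N$, let $p_s$ be the projection $\xi\xi^*$ acting at site $s$, and put
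$$\Omega=\xi^{\otimes S},\qquad \varphi(T)=\langle\Omega,T\Omega\rangle .$$

Each colour $v$ has a nonempty *support* $K_v\subseteq S$ and a set $L_v\subseteq S\setminus K_v$. These are $S_v^{(1)}$ and $S_v^{(2)}$ in [GJ]. Put
$$\lambda_v(A)=A\prod_{s\in L_v}p_s\qquad(A\in\mathcal M_{K_v}).$$
The associated bigraph $\mathcal G$ has edge sets
$$\mathcal E_1=\{(v,u):K_v\cap L_u=\varnothing\},\qquad \mathcal E_2=\{(v,u):K_v\cap K_u=\varnothing\}.$$
For $c:[k]\to\mathcal V$, let $\mathcal P(c,\mathcal G)$ be the set of partitions of $[k]$ such that:

1. $c$ is constant on each block;
2. if $i<j<i'$ and $i,i'$ lie in one block, then $(c(i),c(j))\in\mathcal E_1$;
3. if distinct blocks $B,B'$ cross, then $(c(B),c(B'))\in\mathcal E_2$.

The free cumulants of a state $\psi$ are the multilinear functionals defined recursively by
$$\psi(a_1\cdots a_m)=\sum_{\pi\in NC(m)}\kappa^\psi_\pi(a_1,\dots,a_m),\qquad \kappa^\psi_\pi=\prod_{B\in\pi}\kappa^\psi_{|B|}(a_j:j\in B), \tag{1}$$
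where $NC(m)$ is the set of non-crossing partitions [NS]. Thus each cumulant is a fixed polynomial in moments. We need nothing else about cumulants.

**Theorem A** (Gilliers–Jekel [GJ, Theorem 1.10]). *For each $N$, let $U_v\in\mathcal M_{K_v}$, $v\in\mathcal V$, be independent Haar unitaries. Let $\mathbf A_v=(A_{v,i})_{i\in I_v}$ be finite families of random matrices in $\mathcal M_{K_v}$ with $\sup_N\|A_{v,i}\|<\infty$ almost surely. Assume that the collection of all these matrices, over all $N$, is independent of the collection of all the unitaries. Put $\mathbf B_v=(\lambda_v(U_vA_{v,i}U_v^*))_{i\in I_v}$.*

*Let $c:[k]\to\mathcal V$ and $b_j=f_j(\mathbf B_{c(j)})$, where the $f_j$ are non-commutative polynomials without constant term. Then almost surely, as $N\to\infty$,*
$$\varphi(b_1\cdots b_k)-\sum_{\pi\in\mathcal P(c,\mathcal G)}\kappa^\varphi_\pi(b_1,\dots,b_k)\longrightarrow0. \tag{2}$$
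*Moreover, for every $v$ and every polynomial $f$ without constant term, almost surely*
$$\varphi(f(\mathbf B_v))-\operatorname{tr}f(\mathbf A_v)\longrightarrow0. \tag{3}$$

Mutual independence of the $U_v$ is made explicit in [GJ, Theorem 4.1]. Taking $S$ finite loses nothing: a given moment involves finitely many finite supports, and every other site contributes a factor $1$.

### Previous work

For a single site, Theorem A is a vector-state form of Voiculescu's asymptotic freeness theorem [V]. When all $L_v$ are empty, the limit is the $\varepsilon$-freeness of Młotkowski [M] and Speicher–Wysoczański [SW]. The tracial version of that case is due to Charlesworth and Collins [CC]; see also Morampudi and Laumann [ML]. Cébron, Dahlqvist and Gabriel [CDG] treat vector states and finite-rank matrices on one site. Hadwin, Li and Shen [HLS] give an elementary proof of a one-site asymptotic freeness theorem by bounding moments of matrix entries and counting indices.

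The only proof of Theorem A that we know is that of [GJ, §4], which extends [CC]. It expands the expectation over pairs of permutations by the Weingarten formula and counts cycles at each site. It finds the leading terms using Weingarten asymptotics, Biane's description of geodesics in the symmetric group, and Kreweras complements, and then resums them by Möbius inversion. Almost sure convergence comes from the logarithmic Sobolev inequality on the unitary group.

### What is new

We replace these steps by a symmetry argument, Lemma 2. It uses the left invariance of Haar measure and just two elementary averages:
$$\int_{U(n)} wTw^*\,dw=\operatorname{tr}(T)I,\qquad \mathbb E|\theta_1|^4=\frac2{n(n+1)}, \tag{4}$$
where $\theta$ is a uniform unit vector in $\mathbb C^n$. No permutations appear, and no asymptotic freeness theorem or moment formula for mixed independence is assumed. The argument gives a summable fourth-moment bound directly (Theorem B), so there is no separate concentration step.

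Two ingredients are borrowed. Reducing to centered words is standard in free probability, and our reduced words are those of [M]. The shortest-block argument in Lemma 3(e) is adapted from [CC, §4.2]. Isolating one row or column of a Haar unitary is also familiar from work on local laws, such as [BES], where it is used differently.

## 2. A quantitative statement

We treat the projections as separate symbols.

- A *letter* of colour $v$ is a symbol $[v,A]$, where $A\in\mathcal M_{K_v}$ is deterministic. Its support is $K_v$ and its value is $U_vAU_v^*$.
- A *wall* is a symbol $p_s$. Its value is the projection $p_s$.
- A *word* is a finite sequence of letters and walls. Its value is the product of their values, and is denoted by the same symbol as the word.

A partition of the letters of a word is *admissible* if:

- **(i)** each block has a single colour, and hence a support;
- **(ii)** no wall $p_s$ lies between two letters of a block whose support contains $s$;
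- **(iii)** distinct blocks that cross have disjoint supports.

For a word $Z$, put
$$\Phi(Z)=\sum_{\pi\text{ admissible}}\kappa_\pi ,$$
where $\kappa_\pi$ is $\kappa_\pi^{\operatorname{tr}}$ evaluated on the matrices $A$ of the letters. This is a deterministic function of the sequence of symbols. It equals $1$ if there are no letters.

**Theorem B.** *Let $N\ge2$, and let $Z$ be a word of length $\ell$ whose matrices have norm at most $R$. Then*
$$\mathbb E\,|\varphi(Z)-\Phi(Z)|^4\le C N^{-2},$$
*where $C$ depends only on $|S|$, $\ell$ and $R$.*

A word *touches* a site $s$ if the support of one of its letters contains $s$. A word is *reduced* if:

- it has no walls;
- all its letters are centered, meaning $\operatorname{tr}A=0$;
- strictly between any two letters of the same colour $v$, there is a letter whose support meets $K_v$.

Contiguous subwords of a reduced word are reduced.

## 3. The symmetry argument

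Let $\|T\|_2=\operatorname{tr}(T^*T)^{1/2}$. Let $\operatorname{tr}_K:\mathcal M_S\to\mathcal M_{S\setminus K}$ be the normalized partial trace over the sites in $K$. It is a contraction for $\|\cdot\|_2$, and
$$\operatorname{tr}_K=\operatorname{tr}_K\circ\operatorname{tr}_t\quad(t\in K),\qquad \operatorname{tr}_K(XT)=\operatorname{tr}_K(TX)\quad(X\in\mathcal M_K).$$

For random matrices or scalars, write
$$T\approx T'\quad\text{if}\quad \mathbb E\|T-T'\|_2^4\le CN^{-2}.$$
All constants, including those implicit in the word "bounded", depend only on $|S|$, the length of the word under discussion, and a bound on the norms of its matrices. By Minkowski's inequality, we may add or chain a bounded number of such relations, and average any number of them. We may also apply partial traces, or multiply on either side by random matrices of bounded operator norm.

We need one estimate. Let $\Theta=\theta^{(1)}\otimes\dots\otimes\theta^{(m)}$ be a product of independent uniform unit vectors in $\mathbb C^n$. For a deterministic matrix $Q\ge0$,
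$$\mathbb E\langle\Theta,Q\Theta\rangle^2\le2^m(\operatorname{tr}Q)^2. \tag{5}$$
For $m=1$, diagonalize $Q$, with eigenvalues $q_a$. By (4) and Minkowski's inequality, the $L^2$ norm of $\sum_a q_a|\theta_a|^2$ is at most $\sqrt2\sum_aq_a/n$. For general $m$, use this case to replace the $m$ vector states by $\operatorname{tr}$ one at a time. This is allowed because applying states to all but one tensor factor of $Q$ leaves a positive matrix.

Choose an orthonormal basis of $\mathbb C^N$ with $e_1=\xi$. Given a site $s$, view $T\in\mathcal M_S$ as an $N\times N$ block matrix with blocks $T_{ab}\in\mathcal M_{S\setminus\{s\}}$. Then $\operatorname{tr}_sT=\frac1N\sum_aT_{aa}$.

**Lemma 1.** *Let $Y$ be a word without walls and let $s$ be a site. Then*
$$Y_{21}\approx0,\qquad Y_{11}\approx Y_{22}\approx\operatorname{tr}_sY .$$
*If moreover $\operatorname{tr}_sY\approx0$, then $\|p_sY\Omega\|\approx0$.*

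*Proof.* The law of $Y$ is invariant under conjugation by a fixed unitary $V$ acting at any one site $t$. Indeed, this conjugation amounts to replacing $U_v$ by $VU_v$ whenever $t\in K_v$. Hence, for orthonormal $x,z\in\mathbb C^N$, the matrix
$$Y_{xz}=\sum_{a,b}\bar x_az_bY_{ab}$$
has the same law as $Y_{21}$.

Take $z=e_1$, and let $x$ be a uniform unit vector in $e_1^\perp$, independent of $Y$. Then $\|Y_{xz}\|_2^2$ is a nonnegative quadratic form in $x$ whose diagonal entries sum to
$$\sum_{a\ge2}\|Y_{a1}\|_2^2\le\operatorname{tr}\big((Y^*Y)_{11}\big)\le\|Y\|^2 .$$
So (5), with $m=1$ and $n=N-1$, gives $Y_{21}\approx0$.

For $a\neq b$, take $x=(e_a+e_b)/\sqrt2$ and $z=(e_a-e_b)/\sqrt2$. Then $Y_{aa}-Y_{bb}=Y_{xz}+Y_{zx}\approx0$. Averaging over $b$ gives $Y_{aa}\approx\operatorname{tr}_sY$.

Finally, $\|p_sY\Omega\|=\|Y_{11}\xi^{\otimes m}\|$ with $m=|S|-1$. By invariance at the other sites, this has the law of $\|Y_{11}\Theta\|$, with $\Theta$ independent of $Y$. Applying (5) to $Q=Y_{11}^*Y_{11}$ gives
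$$\mathbb E\|p_sY\Omega\|^4\le2^m\,\mathbb E\|Y_{11}\|_2^4,$$
which proves the last claim. ∎

The next lemma is the main step. In the simplest case, we modify $Y$, without changing its law, so that $Y_{11}$ approximately changes sign while $Y_{22}$ approximately stays the same. The two blocks are close both before and after the modification, so both must be small.

**Lemma 2.** *If a reduced word $Y$ touches $s$, then $\operatorname{tr}_sY\approx0$. Consequently $\|p_sY\Omega\|\approx0$.*

*Proof.* Write $Y=X_1\cdots X_k$ and $y=\operatorname{tr}_sY$. We use induction on $k$, for all sites and all norm bounds at once. If $X_1$ does not touch $s$, then $y=X_1\operatorname{tr}_s(X_2\cdots X_k)\approx0$ by induction. So suppose that $X_1$ has colour $v$ and that $s\in K:=K_v$.

Fix a unitary $w\in\mathcal M_{K\setminus\{s\}}$. In block form at site $s$, put
$$W=\operatorname{diag}(w,I,\dots,I)\in\mathcal M_K .$$
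Replacing $U_v$ by $WU_v$ conjugates each letter of colour $v$ by $W$. This turns $Y$ into a matrix with the same law,
$$Y'=W\,X_1W_1\,X_2W_2\cdots X_kW_k,\qquad W_j\in\{I,W,W^*\}.$$
Here $W_k=W^*$ if $X_k$ has colour $v$, and $W_k=I$ otherwise. Removing the inner factors $W_j$ from left to right gives
$$Y'-WYW_k=\sum_{j=1}^{k-1}W\,(X_1\cdots X_j)\,(W_j-I)\,T_j,$$
where $T_j=X_{j+1}W_{j+1}\cdots X_kW_k$ is bounded.

Only the $(1,1)$ block of $W_j-I$ can be nonzero. So the $(a,a)$ block of the $j$th summand is
$$W_{aa}\,(X_1\cdots X_j)_{a1}\,(W_j-I)_{11}\,(T_j)_{1a}.$$
For $a=2$, this is $\approx0$ by Lemma 1. For $a=1$, it is $\approx0$ by Lemma 1 and induction, because $X_1\cdots X_j$ is a shorter reduced word that touches $s$. Thus
$$Y'_{22}\approx Y_{22},\qquad Y'_{11}\approx w\,Y_{11}\,(W_k)_{11}.$$
Lemma 1 gives $Y_{11}\approx Y_{22}\approx y$. It also gives $Y'_{11}\approx Y'_{22}$, since $Y'$ has the law of $Y$. Therefore
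$$y\approx w\,y\,(W_k)_{11}, \tag{6}$$
with a constant independent of $w$.

If $X_k$ does not have colour $v$, take $w=-I$. Then (6) reads $y\approx-y$, and we are done.

If $X_k$ has colour $v$, then (6) reads $y\approx wyw^*$. Averaging over $w$ and using (4), we get
$$y\approx\operatorname{tr}_{K\setminus\{s\}}y=\operatorname{tr}_KY.$$
For $k=1$ this is $0$, since $X_1$ is centered. For $k\ge2$, write $X_kX_1=X+\alpha I$, where $X$ is a centered letter of colour $v$. Both $X$ and $\alpha$ are bounded. Since $X_1\in\mathcal M_K$, we may move it to the end under $\operatorname{tr}_K$:
$$\operatorname{tr}_KY=\operatorname{tr}_K(X_2\cdots X_{k-1}X)+\alpha\operatorname{tr}_K(X_2\cdots X_{k-1}).$$
Both words on the right are reduced and shorter than $Y$. Both touch some $t\in K$, because $Y$ is reduced and $X_1,X_k$ have colour $v$. As $\operatorname{tr}_K=\operatorname{tr}_K\circ\operatorname{tr}_t$, both terms are $\approx0$ by induction.

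The last assertion now follows from Lemma 1. ∎

## 4. The cumulant sum obeys the same rules

**Lemma 3.** *Both $\varphi$ and $\Phi$ are linear in the matrix of each letter. Both are unchanged by:*

- **(a)** *swapping adjacent letters with disjoint supports;*
- **(b)** *replacing adjacent letters $[v,A][v,A']$ by $[v,AA']$;*
- **(c)** *deleting a letter $[v,I]$;*
- **(d)** *deleting a wall $p_s$ that is the first symbol of the word, or that has no letter touching $s$ to its right.*

*Moreover:*

- **(e)** *if $Y$ is reduced and touches $s$, then $\Phi(Zp_sY)=0$ for every word $Z$.*

*Proof.* Linearity is clear. So are (a)–(d) for $\varphi$, using $p_s\Omega=\Omega$ for (d). For $\Phi$, the swap in (a) can only affect whether two blocks with disjoint supports cross, which does not matter for admissibility. The wall in (d) imposes no constraint.

*(b) and (c).* Let $J$ be the set of positions of the letters of colour $v$. Fix a partition $\sigma$ of the other letters that satisfies (i)–(iii). We compute the total contribution of the admissible partitions extending $\sigma$.

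Call a set of positions outside $J$ *closed* if it contains no wall $p_s$ with $s\in K_v$, and contains either all or none of each block of $\sigma$ whose support meets $K_v$. Closed sets are stable under symmetric difference and intersection. For $i,j\in J$, let $D(i,j)$ be the set of positions outside $J$ lying between $i$ and $j$. Write $i\sim j$ if $D(i,j)$ is closed. We have
$$D(i,l)=D(i,j)\,\triangle\,D(j,l),$$
so $\sim$ is an equivalence relation. We also have
$$D(i',j)=D(i,j)\cap D(i',j')\qquad(i<i'<j<j'),$$
so its classes form a non-crossing partition $\rho$ of $J$.

For a partition $\tau$ of $J$, the union $\sigma\cup\tau$ is admissible exactly when $\tau$ is non-crossing and refines $\rho$. Since $\rho$ is non-crossing, such a $\tau$ is an arbitrary choice of a non-crossing partition of each block of $\rho$. By (1), the contribution of $\sigma$ is
$$\kappa_\sigma\prod_{B\in\rho}\operatorname{tr}\Big(\prod_{j\in B}A_j\Big),$$
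with the inner products in increasing order. Operations (b) and (c) change neither the available $\sigma$ nor the relation $\sim$ among the surviving letters. Adjacent letters of colour $v$ always lie in the same block of $\rho$. So the displayed expression is unchanged by merging them, and it is also unchanged by deleting an identity.

*(e).* Let $\pi$ be admissible. By (ii), the block of a letter of $Y$ that touches $s$ is contained in $Y$. Among the blocks contained in $Y$, choose $B$ with $\max B-\min B$ least.

Suppose that $B$ has successive elements $i<j$. Since $Y$ is reduced, some letter between them has support meeting that of $B$. The block of this letter is not $B$, and by (iii) it does not cross $B$. It therefore lies strictly between $i$ and $j$, contradicting the choice of $B$. So $B$ is a single centered letter, and $\kappa_\pi=0$. ∎

## 5. Proofs of the theorems

**Proof of Theorem B.** Put $\Delta=\varphi-\Phi$. We show $\Delta\approx0$ by induction on the length of the word, for all norm bounds at once. For the empty word, $\Delta=0$. For a nonempty word, let $Y$ be the part after the last wall, or the whole word if there is no wall.

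Suppose two letters of $Y$ of the same colour $v$ are separated only by letters with supports disjoint from $K_v$. Then (a) and (b) shorten the word, and induction applies.

Otherwise, write each matrix in $Y$ as $(A-\operatorname{tr}(A)I)+\operatorname{tr}(A)I$ and expand. By (c), every term except the fully centered one is a bounded multiple of $\Delta$ of a shorter word. So we may assume that $Y$ is reduced. Three cases remain.

1. The word is $Zp_sY$ and $Y$ does not touch $s$. Then (d) shortens the word.
2. The word is $Zp_sY$ and $Y$ touches $s$. Then $\Phi(Zp_sY)=0$ by (e), and Lemma 2 gives
$$|\varphi(Zp_sY)|\le\|Z\|\,\|p_sY\Omega\|\approx0 .$$
3. The word is $Y$. It touches some site $s$, and $\Delta(Y)=\Delta(p_sY)$ by (d). Now apply case 2, which did not use the induction hypothesis. ∎

**Proof of Theorem A.** By independence and Fubini's theorem, we may condition on all the $\mathbf A_v$. We thus assume that they are deterministic and bounded in $N$.

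Put $A_j=f_j(\mathbf A_{c(j)})$. The map $\lambda_v$ is a homomorphism and $f_j$ has no constant term, so $b_j$ is the value of the word
$$[c(j),A_j]\prod_{s\in L_{c(j)}}p_s .$$
Let $Z$ be the concatenation of these $k$ words. Since $K_v\cap L_v=\varnothing$, conditions (i)–(iii) for $Z$ are exactly conditions 1–3 defining $\mathcal P(c,\mathcal G)$. By Theorem B,
$$\mathbb E\sum_{N\ge2}|\varphi(Z)-\Phi(Z)|^4<\infty .$$
Hence, almost surely,
$$\varphi(b_1\cdots b_k)-\sum_{\pi\in\mathcal P(c,\mathcal G)}\kappa_\pi^{\operatorname{tr}}(A_1,\dots,A_k)\longrightarrow0. \tag{7}$$

The case $k=1$ of (7) is (3). Applying (3) to products of the $f_j$ shows that, almost surely,
$$\varphi\Big(\prod_{j\in B}b_j\Big)-\operatorname{tr}\Big(\prod_{j\in B}A_j\Big)\longrightarrow0$$
for every nonempty $B\subseteq[k]$ on which $c$ is constant. These moments are bounded. For $\pi\in\mathcal P(c,\mathcal G)$, the quantities $\kappa_\pi^\varphi(b_1,\dots,b_k)$ and $\kappa_\pi^{\operatorname{tr}}(A_1,\dots,A_k)$ are the same fixed polynomial in the respective moments. Their difference therefore tends to $0$, and (7) gives (2). ∎

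## 6. A remark on the rate

The rate in Theorem B is optimal. Let $X=[v,A]$ be a letter supported on one site $s$, with $A=A^*$ and $\operatorname{tr}A=0$. Then $\varphi(X)$ has the law of $\langle\theta,A\theta\rangle$. From (4) and $\sum_a|\theta_a|^2=1$ we get $\mathbb E|\theta_1\theta_2|^2=1/(N(N+1))$, and hence
$$\mathbb E\,\varphi(X)^2=\frac{\operatorname{tr}(A^2)}{N+1}.$$
Since $\Phi(X)=0$, the fourth moment of the error is at least $\operatorname{tr}(A^2)^2/(N+1)^2$.

Also, $\varphi(Xp_sX)=\varphi(X)^2$ while $\Phi(Xp_sX)=0$. This product occurs in the model, since $p_s=\lambda_u(I)$ when $L_u=\{s\}$. So the error in expectation can be of order $N^{-1}$, and the remainder $O(N^{-2})$ stated in the intermediate result [GJ, Proposition 4.2] does not hold in general. That rate is neither part of Theorem A nor needed in its original proof.
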